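\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\Sev}{\mathbf{S}_{\mathrm{ev}}}
\newcommand{\Tev}{\mathbf{T}_{\mathrm{ev}}}
\newcommand{\Cpev}{C_{p,\mathrm{ev}}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ta}{\mathrm{t}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SynSp}{\mathrm{SynSp}}
\newcommand{\SynT}{\mathrm{SynSp}_{\Tev}}
\newcommand{\CycSyn}{\mathrm{CycSyn}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
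\newcommand{\MU}{\mathrm{MU}}
\newcommand{\bMap}{\mathbf{Map}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\we}{\simeq}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Wh}{\tau_{\geq 2\star}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Cyclotomic synthetic structures by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

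\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Antieau and Riggenbach that the motivic filtration on
$\THH(R;\bZ_p)$ is an $\bE_\infty$-algebra in cyclotomic synthetic spectra when $R$ is
$p$-quasisyntomic or chromatically $p$-quasisyntomic. On even rings, the synthetic circle action,
the multiplication, and the Frobenius are all obtained by applying one connective cover functor to
the constant filtration.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$. If $R$ is an $\bE_\infty$-ring, then $\THH(R;\bZ_p)$ carries a circle action and a
Frobenius, out of which one builds $\TC^-(R;\bZ_p)$, $\TP(R;\bZ_p)$, and $\TC(R;\bZ_p)$~\cite{ns}.
These four spectra have motivic filtrations, due to Bhatt, Morrow, and Scholze~\cite{bms2} for
$p$-quasisyntomic rings and to Hahn, Raksit, and Wilson~\cite{hrw} for chromatically
$p$-quasisyntomic ring spectra. For the integral theory, see~\cite{apc,hrw,morin}.

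In~\cite{ar}, Antieau and Riggenbach found structure on the first of these filtrations which
determines the other three. They work with modules $M$ over the synthetic circle $\Tev$, the even
filtration on $\bS[S^1]$, and they call $M$ a cyclotomic synthetic spectrum when it is equipped with
an equivariant map $M\to M^{\ta\Cpev}$. Such objects form a symmetric monoidal $\infty$-category
$\CycSyn$. This paper gives a simpler proof of their main theorem~\cite[Thm.~A]{ar}, including the
comparisons and the integral version which accompany it in~\cite[Sec.~3.3]{ar}.

\begin{introthm}[Antieau--Riggenbach]\label{thm:main}
Let $R$ be a $p$-quasisyntomic commutative ring or a chromatically $p$-quasisyntomic
$\bE_\infty$-ring.
\begin{enumerate}
\item[{\rm (a)}] The motivic filtration on $\THH(R;\bZ_p)$ lifts, functorially in $R$, to a
$p$-complete $\bE_\infty$-algebra $M$ in $\CycSyn$ whose underlying cyclotomic $\bE_\infty$-ring is
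$\THH(R;\bZ_p)$.
\item[{\rm (b)}] The filtered $\bE_\infty$-rings $M^{\Tev}$, $M^{\ta\Tev}$, and $\TC(M)$ are
naturally equivalent to the motivic filtrations on $\TC^-(R;\bZ_p)$, $\TP(R;\bZ_p)$, and
$\TC(R;\bZ_p)$.
\end{enumerate}
If $R$ is quasisyntomic or chromatically quasisyntomic, then the statements about $\THH$, $\TC^-$,
and $\TP$ also hold without $p$-completion.
\end{introthm}

Motivic filtrations are obtained by descent from the towers $\Wh E$, where $E$ is an even cyclotomic
$\bE_\infty$-ring. So the central problem is to make $\Wh E$ into an algebra in $\CycSyn$,
functorially in $E$. The constant filtration $cE$ is such an algebra for trivial reasons, and $\Wh E$
is its connective cover in the double-speed Postnikov $t$-structure. However, $\Tev$ is not
connective in this $t$-structure, so the action does not pass to the cover formally.

We take a different connective cover $\nu E$ of $cE$, formed in $\Tev$-modules from the start. Its
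$t$-structure is generated by twists of the tensor powers of the synthetic representation sphere
$L=\cofib(\Tev\to\Sev)$. The action and the multiplication on $\nu E$, with all of their coherences,
are then automatic. It remains only to compute the homotopy groups of $\nu E$, and this takes two
paragraphs (Proposition~\ref{prop:even}). The Frobenius comes from the universal property of the same
cover.

\begin{introthm}\label{thm:nu}
There is a lax symmetric monoidal functor $\nu\colon\Sp^{\B S^1}\to\SynT$ with a natural equivalence
$\nu E\we\Wh E$ of filtered $\bE_\infty$-rings for even $\bE_\infty$-rings $E$ with $S^1$-action. On
even cyclotomic $\bE_\infty$-rings, it lifts to a functor with values in $\CAlg(\CycSyn)$.
\end{introthm}

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in~\cite{ar}. It rests on a
synthetic version of the unipotence theorem of Mathew, Naumann, and Noel~\cite{mnn}. This is used to
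rebuild the action and the Frobenius from homotopy fixed points, and functoriality is obtained by
proving two equivalences of $\infty$-categories. Descent for the Tate constructions is deduced there
from a connectivity theorem for the even filtration, and the comparison for $\TC$ from a synthetic
Tate orbit lemma. None of these results is needed below.

From~\cite{ar} we take only the construction of the symmetric monoidal $\infty$-category $\CycSyn$,
which is needed to state the theorem. Like~\cite{ar}, we use the results of~\cite{hrw} which set up
the motivic filtrations: descent, the existence of even covers, and the comparison with the
filtrations for discrete rings. They are stated in Theorem~\ref{thm:hrw} and do not involve the
synthetic circle.

Several ideas in the proof come from earlier work. Synthetic analogues arise as connective covers in
the work of Pstr\k{a}gowski~\cite{synthetic,perfect}, and closely related $t$-structures are used by
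Bachmann, Kong, Wang, and Xu~\cite{bkwx} in motivic homotopy theory and by Allen and
Piessevaux~\cite{allen-piessevaux} for finite abelian groups. Annala and
Pstr\k{a}gowski~\cite{annala-pstragowski} propose, for another purpose, making a circle-equivariant
even filtration lax symmetric monoidal. The sources of the preliminary lemmas, all of which we prove,
are given in Remark~\ref{rem:history} and Section~\ref{sec:descent}.

\section{The synthetic circle}

In this section, we fix notation, describe some cell structures, and read off from them bounds for
the synthetic fixed points and Tate constructions.

\subsection{Definitions}

\begin{definition}[Whitehead covers]\label{def:whitehead}
For a filtered spectrum $M=\F^{\geq\star}M$, write $|M|$ for its colimit, $M(n)$ for
$\F^{\geq\star-n}M$, and $M\{n\}$ for $M(n)[2n]$. We write $M\geq a$ if $\F^{\geq i}M$ is
$(2i+a)$-connective for all $i$, and $M\leq b$ if $\F^{\geq i}M$ is $(2i+b)$-truncated for all $i$.
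Both conditions are stable under extensions and under the twists $\{n\}$. The first is stable under
colimits, and the second under limits and filtered colimits. For modules, these bounds always refer
to the underlying filtered spectrum.

Let $cX$ be the constant filtration on a spectrum $X$. A map $M\to cX$ is a {\bf Whitehead cover} if
$M\geq 0$ and its cofiber is $\leq -1$. Such a map is a connective cover in the double-speed
Postnikov $t$-structure on filtered spectra, so it identifies $M$ with $\Wh X$. By the universal
property, this identification is natural, and it respects any $\bE_\infty$-structure or $S^1$-action
that the map respects.
\end{definition}

\begin{definition}[The even filtration]
Following~\cite{hrw}, for an $\bE_\infty$-ring $A$ let $A_\ev$ be the limit of $\Wh C$ over all maps
from $A$ to $\bE_\infty$-rings $C$ which are even, that is, which have no odd homotopy. A map
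$A\to E$ is {\bf eff} if for each such $C$ the ring $C\otimes_AE$ is even and $\pi_*(C\otimes_AE)$ is
faithfully flat over $\pi_*C$. Eff maps are stable under base change, and $\bS\to\MU$ is an example.
We write $E^\bullet$ for the \v{C}ech complex $E^{\otimes_A(\bullet+1)}$. For an eff map,
$A_\ev\we\Tot(E^\bullet)_\ev$ by~\cite[Sec.~2.2]{hrw}.
\end{definition}

The next two definitions summarize the construction of $\CycSyn$ in~\cite[Secs.~2.2, 2.3, 3.1]{ar}.

\begin{definition}[Synthetic circle actions]
Let $\SynSp$ be the $\infty$-category of filtered $\Sev$-modules, and let $\Tev=\bS[S^1]_\ev$. The
group structure of $S^1$ makes $\Tev$ a bicommutative Hopf algebra in $\SynSp$. Its modules form a
presentably symmetric monoidal stable $\infty$-category $\SynT$ under the tensor product over $\Sev$
with the diagonal action. The unit $\one$ is $\Sev$ with trivial action. As for any Hopf algebra, the
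shear map identifies $\Tev\otimes N$ with the free module on the underlying synthetic spectrum of
$N$. The functor $|-|\colon\SynT\to\Sp^{\B S^1}$ is symmetric monoidal, and its right adjoint is $c$.
\end{definition}

\begin{definition}[Cyclotomic synthetic spectra]
Let $\rho_*\Tev$ denote $\Tev$, regarded as a $\Tev$-module through the degree $p$ map of $S^1$. For
$M\in\SynT$, set
\begin{align*}
M_{\Tev}&=\one\otimes_{\Tev}M,& M^{\Tev}&=\bMap_{\Tev}(\one,M),\\
M_{\Cpev}&=\rho_*\Tev\otimes_{\Tev}M,& M^{\Cpev}&=\bMap_{\Tev}(\rho_*\Tev,M),
\end{align*}
where $\bMap$ is the synthetic mapping spectrum. The objects in the second row have a residual
$\Tev$-action. The Tate constructions $M^{\ta\Tev}$ and $M^{\ta\Cpev}$ are the cofibers of the norm
maps $M_{\Tev}(1)[1]\to M^{\Tev}$ and $M_{\Cpev}\to M^{\Cpev}$. They get their lax symmetric monoidal
structures as the universal functors under the fixed points which kill induced modules.

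The $\infty$-category $\CycSyn$ is the lax equalizer of the endofunctors $\mathrm{id}$ and
$(-)^{\ta\Cpev}$ of $\SynT$. Thus, an object of $\CAlg(\CycSyn)$ is an algebra $M\in\CAlg(\SynT)$
with an algebra map $\varphi\colon M\to M^{\ta\Cpev}$; see~\cite[Const.~IV.2.1]{ns}. The synthetic
spectrum $\TC(M)$ of maps from the unit is the equalizer of
$\mathrm{can},\varphi\colon M^{\Tev}\rightrightarrows(M^{\ta\Cpev})^{\Tev}$.
\end{definition}

\begin{remark}[Constant objects]\label{rem:constant}
On constant filtrations these constructions are the classical ones. For orbits and fixed points, this
holds because $N\otimes_{\Tev}cX$ and $\bMap_{\Tev}(N,cX)$ are constant on the tensor product and
mapping spectrum of $|N|$ and $X$ over $\bS[S^1]$. Hence, for $G=C_p$ or $S^1$, the synthetic Tate
construction restricts to a lax symmetric monoidal functor under $(-)^{\h G}$ which kills induced
objects, and the fiber of the map from $(-)^{\h G}$ preserves colimits. These properties characterize
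$(-)^{\ta G}$ with its multiplicative structure~\cite[Thms.~I.3.6, I.4.1]{ns}. In particular, $c$
takes cyclotomic $\bE_\infty$-rings, which for us are always $p$-typical, to $\CAlg(\CycSyn)$.
\end{remark}

\subsection{Cell structures}

Let $L\in\SynT$ be the cofiber of the augmentation $\Tev\to\one$.

\begin{lemma}\label{lem:sphere}
The underlying synthetic spectrum of $L$ is $\Sev\{1\}$, and that of $\Tev$ is
$\Sev\oplus\Sev\{1\}[-1]$. The map $\one\to L$ is null in $\SynSp$.
\end{lemma}

\begin{proof}
The unit splits the augmentation in $\SynSp$, so it suffices to show that the fiber $I$ of the
augmentation is $\Sev(1)[1]$. For a connective even $\bE_\infty$-ring $k$, let
$I_k=\fib(k[S^1]_\ev\to k_\ev)$. The map $k[S^1]\to k$ is eff, since $k$ is built from one free
$k[S^1]$-cell in each even dimension $\geq 0$. Its \v{C}ech complex is $k[(\B S^1)^\bullet]$, so
\[\pi_{2i-s}\gr^ik[S^1]_\ev\cong\mathrm{H}^s\big(\pi_{2i}k[(\B S^1)^\bullet]\big).\]
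This is the cobar cohomology of the coalgebra dual to $\pi_*k[[t]]$. It is free over $\pi_*k$ on the
unit and one class with $(s,i)=(1,1)$. Thus, $\gr^iI_k$ is concentrated in degree $2i-1$ and vanishes
for $i\leq 0$. The filtration $I_k$ is complete, and $\F^{\geq 0}I_k\we k[1]$ because the \v{C}ech
complex of a map with $1$-connective fiber converges. It follows that
$\F^{\geq i}I_k\we\tau_{\geq 2i-1}(k[1])$.

By descent, $I\we\Tot I_{\MU^\bullet}$. The generator of $\F^{\geq 1}I\we\bS[1]$ gives a map
$\Sev(1)[1]\to I$, which is the totalization of the induced maps $k_\ev(1)[1]\to I_k$ for
$k=\MU^\bullet$. Each of these is an equivalence on $\F^{\geq 1}$ between two copies of the tower
$\tau_{\geq 2\star-1}(k[1])$, and hence is an equivalence.
\end{proof}

\begin{lemma}\label{lem:mu}
The synthetic spectrum $\MU_\ev=\Wh\MU$ is built from the objects $\Sev\{n\}$ by extensions and a
sequential colimit.
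\end{lemma}

\begin{proof}
For a spectrum $X$, consider the $\Sev$-module $\Gamma X=\Tot\Wh(X\otimes\MU^\bullet)$. We have
$\Gamma(\bS[2n])\we\Sev\{n\}$, and $\Gamma\MU\we\MU_\ev$ because $\MU\otimes\MU^\bullet$ is split. The
functor $\Gamma$ preserves cofiber sequences of spectra with even cells, since these become even after
tensoring with $\MU^\bullet$. So, if $X_n$ is the $2n$-skeleton of $\MU$, then $\Gamma X_n$ is a finite
extension of twists of $\Sev$, and the cofiber of $\Gamma X_n\to\Gamma\MU$ is $\Gamma(\MU/X_n)$. For
$n\geq i$ we have $\F^{\geq i}\Gamma(\MU/X_n)\we\Tot(\MU/X_n\otimes\MU^\bullet)\we\MU/X_n$. The colimit
of these cofibers therefore vanishes.
\end{proof}

\begin{construction}[The free filtration]\label{const:free}
For $N\in\SynT$ and $n\geq 0$, let $N_n=N\otimes\fib(\one\to L^{\otimes n})$. Then $N_0=0$. By
Lemma~\ref{lem:sphere}, $\colim_nL^{\otimes n}\we 0$, so $\colim_nN_n\we N$. The quotient
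\[N_{n+1}/N_n\we N\otimes L^{\otimes n}\otimes\Tev\]
is the free $\Tev$-module on the underlying synthetic spectrum of $N\{n\}$.
\end{construction}

\subsection{Bounds for fixed points and Tate}

\begin{lemma}\label{lem:bounds}
Let $M\in\SynT$.
\begin{enumerate}
\item[{\rm (a)}] If $M\geq a$, then $M^{\Tev}$, $M^{\ta\Tev}$, and $M^{\ta\Cpev}$ are $\geq a$.
\item[{\rm (b)}] If $M\leq b$, then $M^{\Tev}$ and $M^{\ta\Tev}$ are $\leq b$, and
$M^{\ta\Cpev}\leq b+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Construction~\ref{const:free} to $\one$ and to $\rho_*\Tev$. This presents the fixed points as
limits of towers and the orbits as sequential colimits, with the following layers for $n\geq 0$:
\[\begin{array}{ll@{\qquad\qquad}ll}
M^{\Tev}\colon&M\{-n\},&M^{\Cpev}\colon&M\{-n\}\oplus M\{-n-1\}[1],\\[3pt]
M_{\Tev}\{1\}\colon&M\{n+1\},&M_{\Cpev}[1]\colon&M\{n\}[1]\oplus M\{n+1\}.
\end{array}\]
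Bounds on the layers pass to these four objects. For lower bounds on the limits, note that in weight
$i$ the towers consist of $(2i+a)$-connective spectra and are surjective on $\pi_{2i+a}$, so there is
no $\lim^1$-term in degree $2i+a-1$. Each Tate construction is an extension of the two objects in one
column.
\end{proof}

\begin{corollary}\label{cor:whitehead}
Suppose that a map $M\to cX$ in $\SynT$ is a Whitehead cover. Then so are $M^{\Tev}\to c(X^{\h S^1})$
and $M^{\ta\Tev}\to c(X^{\ta S^1})$. If $X$ is even, then so is $M^{\ta\Cpev}\to c(X^{\ta C_p})$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:bounds} to $M\geq 0$ and to $cX/M\leq -1$. If $X$ is even, then $cX/M\leq -2$,
which makes up for the degree lost by $(-)^{\ta\Cpev}$.
\end{proof}

\begin{remark}[History]\label{rem:history}
The splitting of $\Tev$ is proved in~\cite[Sec.~2.2]{ar}, where the definition of $\Tev$ is credited
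to Raksit; the synthetic circle is also studied in~\cite{hedenlund-moulinos}. The functor $\Gamma$ and
its exactness are from~\cite{gikr}. Construction~\ref{const:free} imitates the skeletal filtration of
$\mathbf{CP}^\infty$. A version over an even base ring is used in~\cite[Sec.~2.4]{ar} to prove
estimates like those above, and the resulting filtration of the Tate construction is developed
in~\cite[Sec.~6]{annala-pstragowski}.
\end{remark}

\section{Synthetic analogues of even rings}

In this section, we prove Theorem~\ref{thm:nu}. The rings need not be connective or $p$-complete.

\subsection{The circle action}

\begin{construction}[The synthetic analogue]\label{const:nu}
Let $\Pscr\subseteq\SynT$ be the full subcategory generated under colimits and extensions by the
objects $L^{\otimes m}\{n\}$ for $m\geq 0$ and $n\in\bZ$. It is the connective part of a
$t$-structure~\cite[Prop.~1.4.4.11]{ha}. Write $rM\to M$ for the connective cover. The generators
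include $\one$ and are closed under tensor products, so $\Pscr$ is a symmetric monoidal subcategory.
Hence, the functor $r$ and the transformation $r\to\mathrm{id}$ are lax symmetric monoidal. For
$X\in\Sp^{\B S^1}$, we define
\[\nu X=r(cX).\]
This is a lax symmetric monoidal functor with a lax symmetric monoidal transformation $\nu\to c$.
\end{construction}

\begin{proposition}\label{prop:even}
If $E$ is an even $\bE_\infty$-ring with $S^1$-action, then $\nu E\to cE$ is a Whitehead cover.
\end{proposition}

\begin{proof}
The homotopy fixed point spectral sequence of $E$ collapses, so $E^{\h S^1}$ is even and
$\pi_*E^{\h S^1}\to\pi_*E$ is surjective.

We first show that $\nu E\geq 0$. Give $\MU_\ev$ the trivial action, so that it lies in $\Pscr$ by
Lemma~\ref{lem:mu}. Since $\MU$ has even cells, the unit $\bS\to E^{\h S^1}$ extends to a map of
spectra $\MU\to E^{\h S^1}$. The adjoint map $\MU_\ev\to cE$ lifts to a map $\MU_\ev\to\nu E$ under
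$\one$. Thus, the identity of $\nu E$ factors as
\[\nu E\longrightarrow\MU_\ev\otimes\nu E\longrightarrow\nu E\otimes\nu E\longrightarrow\nu E.\]
But $\MU_\ev\otimes N\geq 0$ for every $N\in\Pscr$, because for $N=L^{\otimes m}\{n\}$ the underlying
filtered spectrum is $(\Wh\MU)\{m+n\}$. So the retract $\nu E$ is $\geq 0$.

Now let $Q$ be the cofiber of $\nu E\to cE$. Every map from an object of $\Pscr$ to $Q$ is null. As
$\Tev[1]\we\cofib(\one\to L)$, the free modules $\Tev\{i\}[j]$ lie in $\Pscr$ for $j\geq 1$. Hence,
$\pi_{2i+j}\F^{\geq i}Q=0$ for $j\geq 1$. For $j=0$, consider the exact sequence
\[\pi_{2i}\F^{\geq i}\nu E\longrightarrow\pi_{2i}E\longrightarrow\pi_{2i}\F^{\geq i}Q
\longrightarrow\pi_{2i-1}\F^{\geq i}\nu E=0.\]
A class in $\pi_{2i}E$ lifts to $E^{\h S^1}$, so it is represented by a map $\one\{i\}\to cE$. This map
factors through $\nu E$ because $\one\{i\}\in\Pscr$. The first arrow is therefore surjective, and
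$Q\leq -1$.
\end{proof}

\subsection{The Frobenius}

\begin{lemma}\label{lem:lift}
If a map $M\to cX$ in $\SynT$ is a Whitehead cover, then $rM\to\nu X$ is an equivalence.
\end{lemma}

\begin{proof}
Let $Q\leq -1$ be the cofiber. By Construction~\ref{const:free}, $\bMap_{\Tev}(L^{\otimes m}\{n\},Q)$
is the limit of a tower whose layers are twists of $Q$, so it is $\leq -1$. Taking
$\Omega^\infty\F^{\geq 0}$, we see that the space of maps from any generator of $\Pscr$ to $Q$ is
contractible. Thus, $rQ\we 0$, and the claim follows because the right adjoint
$r\colon\SynT\to\Pscr$ preserves fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nu}]
The first statement is Proposition~\ref{prop:even}. Let $(E,\varphi)$ be an even cyclotomic
$\bE_\infty$-ring. The map $(\nu E)^{\ta\Cpev}\to c(E^{\ta C_p})$ is a Whitehead cover by
Corollary~\ref{cor:whitehead}. So, by Lemma~\ref{lem:lift}, the middle arrow in
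\[\nu E\xrightarrow{\ \nu\varphi\ }\nu(E^{\ta C_p})\xleftarrow{\ \we\ }r\big((\nu E)^{\ta\Cpev}\big)
\longrightarrow(\nu E)^{\ta\Cpev}\]
is an equivalence. All three arrows are natural transformations of functors of $(E,\varphi)$ with
values in $\CAlg(\SynT)$. Their composite is the required Frobenius.
\end{proof}

By naturality of $r\to\mathrm{id}$, the map $\nu E\to cE$ commutes with the Frobenii. It is thus a
natural map in $\CAlg(\CycSyn)$.

\begin{remark}[Compatibilities]\label{rem:compatible}
The new structure on $\Wh E$ extends the familiar ones. Restricting the action along
$\bS[S^1]\to\F^{\geq 0}\Tev$ gives the usual $S^1$-action, because the Whitehead cover $\nu E\to cE$ is
equivariant. For the $\Sev$-algebra structure, let $k=E^{\h S^1}$, and give $k$ and $k_\ev$ trivial
actions. Lemma~\ref{lem:lift} provides an algebra map $\nu k\we r(k_\ev)\to k_\ev$ over $ck$, which is
an equivalence by Proposition~\ref{prop:even}. So the unit of $\nu E$ is, naturally in $E$, the usual
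map $\Sev\to k_\ev\to E_\ev$.
\end{remark}

\section{Topological Hochschild homology}

In this section, we pass from even rings to $\THH$ by descent and prove Theorem~\ref{thm:main}.

\subsection{Even covers and motivic filtrations}

We treat the integral and $p$-complete settings together. In the $p$-complete setting, we follow the
conventions of~\cite{hrw}: rings and their tensor products are $p$-completed, an even ring is also
required to have bounded $p$-power torsion in each homotopy group, and faithfully flat means
$p$-completely faithfully flat. (Over an $\bF_p$-algebra, this is ordinary faithful flatness.) The
meanings of eff and of $A_\ev$ change accordingly, and $\THH(R)$ stands for $\THH(R;\bZ_p)$.

\begin{definition}[Quasisyntomic rings]
A commutative ring $R$ is $p$-quasisyntomic if its $p$-power torsion is bounded and its cotangent
complex $\mathrm{L}_{R/\bZ}$ has $p$-complete Tor-amplitude in $[0,1]$. It is quasisyntomic if its
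torsion is bounded at each prime and $\mathrm{L}_{R/\bZ}$ has Tor-amplitude in $[0,1]$. A
connective\footnote{Connectivity is part of the definition in~\cite{hrw}. It is not repeated where the
definition is recalled in~\cite{ar}, but the proof there also uses it.} $\bE_\infty$-ring $R$ is
chromatically ($p$-)quasisyntomic if $\MU_*R$ is even and is ($p$-)quasisyntomic as an ungraded ring.
This includes the discrete ($p$-)quasisyntomic rings, for which $\MU_*R\cong R[b_1,b_2,\ldots]$.
\end{definition}

\begin{definition}[Covers]
Let $\Escr$ be the $\infty$-category of connective even cyclotomic $\bE_\infty$-rings. A {\bf cover} of
a connective cyclotomic $\bE_\infty$-ring $A$ is a map $A\to E$ of cyclotomic $\bE_\infty$-rings which
is eff and has $E\in\Escr$. The terms of its \v{C}ech complex $E^\bullet$ lie in $\Escr$.
\end{definition}

\begin{definition}[Motivic filtrations]\label{def:motivic}
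Let $R$ be chromatically ($p$-)quasisyntomic and let $A=\THH(R)$. As in~\cite[Secs.~1.2, 1.3]{hrw}, the
motivic filtration on $\THH(R)$ is $A_\ev$. Those on $\TC^-(R)$ and $\TP(R)$ are the limits of
$\Wh(C^{\h S^1})$ and $\Wh(C^{\ta S^1})$ over the $S^1$-equivariant maps from $A$ to even rings $C$. In
the $p$-complete setting, the motivic filtration on $\TC(R;\bZ_p)$ is the limit over $C\in\Escr_{A/}$
of the equalizers of
\begin{equation}\label{eq:tc}
\mathrm{can},\varphi\colon\Wh(C^{\h S^1})\rightrightarrows\Wh\big((C^{\ta S^1})^\wedge_p\big).
\end{equation}
Here $\varphi$ is defined using the equivalence $(C^{\ta S^1})^\wedge_p\we(C^{\ta C_p})^{\h S^1}$
of~\cite[Lem.~II.4.2]{ns}.
\end{definition}

\begin{theorem}[Hahn--Raksit--Wilson]\label{thm:hrw}
The following hold in both settings.
\begin{enumerate}
\item[{\rm (a)}] If $A\to E$ is a cover, then $A_\ev\we\Tot\Wh E^\bullet$. Likewise, the limits of
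$\Wh(C^{\h S^1})$ and $\Wh(C^{\ta S^1})$ over equivariant maps from $A$ to even rings are the
totalizations of their values on $E^\bullet$ {\rm\cite[Sec.~2.2]{hrw}}.
\item[{\rm (b)}] If $R$ is chromatically ($p$-)quasisyntomic, then $\THH(R)$ has a cover
{\rm\cite[Sec.~4.2]{hrw}}.
\item[{\rm (c)}] If $R$ is moreover discrete, then the filtrations of Definition~\ref{def:motivic}
agree naturally with those of Bhatt--Morrow--Scholze in the $p$-complete setting, and with those of
Bhatt--Lurie and Morin in the integral setting {\rm\cite[Sec.~5]{hrw}}.
\end{enumerate}
\end{theorem}

\subsection{Descent}\label{sec:descent}

To compute a limit in $\CycSyn$ on underlying objects, we must know that the Tate construction
preserves it. We will reduce this to the following unfiltered statement, whose proof adapts the
Postnikov tower argument of~\cite[Sec.~3]{bms2}.

\begin{lemma}\label{lem:classical}
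If $A\to E$ is a cover, then $A\we\Tot E^\bullet$ and $A^{\ta G}\we\Tot(E^\bullet)^{\ta G}$ for
$G=C_p,S^1$.
\end{lemma}

\begin{proof}
Call an augmented cosimplicial diagram $X^\bullet$ of connective spectra with $S^1$-action {\em good}
if $(X^\bullet)_{\h G}$ is a limit diagram for $G=1,C_p,S^1$. Fixed points preserve limits, so it
suffices to show that $E^\bullet$, augmented by $A$, is good. Good diagrams are closed under suspension
and extensions. Since orbits preserve connectivity, $X^\bullet$ is also good if it maps to a tower of
good diagrams $X_j^\bullet$ such that the fiber of $X^\bullet\to X_j^\bullet$ is $j$-connective.

First, $X^\bullet$ is good if each augmented complex $\pi_jX^\bullet$ is exact. Indeed, by the Postnikov
tower we may assume that $X^\bullet$ is discrete. The action is then trivial, and
$(X^\bullet)_{\h G}\we\prod_jX^\bullet\otimes^{\mathrm{L}}_{\bZ}\mathrm{H}_j(\B G)[j]$. This is a limit
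diagram because the groups $\mathrm{H}_j(\B G)$ are finitely generated.

Now let $C=\pi_0A$ and $Y=A$ in the integral setting, and let $C=(\pi_0A)/p$ and $Y=A/p$ in the
$p$-complete setting. In either case, $C$ is an even ring under $A$. For a discrete $C$-module $N$, the
complex $\pi_*(N\otimes_AE^\bullet)$ is the Amitsur complex of $N$ for the faithfully flat map
$C\to\pi_*(C\otimes_AE)$. It is exact, so $N\otimes_AE^\bullet$ is good. Each $\pi_jY$ is a finite
extension of $C$-modules, so the tower $(\tau_{\leq j}Y)\otimes_AE^\bullet$ shows that
$Y\otimes_AE^\bullet$ is good. This settles the integral case. In the $p$-complete case, it shows that
$(E^\bullet)_{\h G}$ is a limit diagram modulo $p$. That is enough: the $G$-orbits of a connective
$p$-complete spectrum are $p$-complete, because $\B G$ has finite skeleta.
\end{proof}

\begin{proposition}\label{prop:descent}
If $A\to E$ is a cover, then $(-)^{\ta\Cpev}$ and $(-)^{\ta\Tev}$ preserve the totalization of
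$\nu E^\bullet$ in $\SynT$. Consequently, $\Tot\nu E^\bullet$ exists in $\CAlg(\CycSyn)$ and is computed
on underlying filtered spectra.
\end{proposition}

\begin{proof}
Let $\Phi$ be either functor, and consider the cofiber sequence
$\nu E^\bullet\to cE^\bullet\to Q^\bullet$, in which $Q^\bullet\leq -2$. By Remark~\ref{rem:constant}
and Lemma~\ref{lem:classical}, $\Phi$ preserves the totalization of $cE^\bullet$. For $Q^\bullet$, note
that $\Phi$ is exact and so commutes with each partial totalization $\Tot_n$. By
Lemma~\ref{lem:bounds}(b), the maps from $\Phi(\Tot Q^\bullet)$ and from $\Tot\Phi(Q^\bullet)$ to
$\Tot_n\Phi(Q^\bullet)$ both have fibers $\leq -n$. So the fiber of
$\Phi(\Tot Q^\bullet)\to\Tot\Phi(Q^\bullet)$ is $\leq -n$ for all $n$, and it vanishes. The last
statement follows from the description of limits in a lax equalizer~\cite[Prop.~II.1.5(v)]{ns}.
\end{proof}

The choice of cover is removed by a right Kan extension, as in~\cite[Sec.~2.2]{hrw}.

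\begin{lemma}\label{lem:kan}
Let $\Psi$ be a functor on $\Escr$ such that $\Psi(C)\we\Tot\Psi(D^\bullet)$ for every cover $C\to D$
with $C\in\Escr$. If $A\to E$ is any cover and $\Tot\Psi(E^\bullet)$ exists, then
$\lim_{C\in\Escr_{A/}}\Psi(C)$ exists and its projection to $\Tot\Psi(E^\bullet)$ is an equivalence.
\end{lemma}

\begin{proof}
The functor $\Escr_{A/}\to\Escr_{E^n/}$ given by $C\mapsto C\otimes_AE^n$ is a left adjoint, so
restriction along it does not change limits. Hence, $\Psi(E^n)\we\lim_C\Psi(C\otimes_AE^n)$. Each
$C\to C\otimes_AE$ is a cover, so exchanging limits gives
\[\Tot\Psi(E^\bullet)\we\lim_C\Tot\Psi(C\otimes_AE^\bullet)\we\lim_C\Psi(C).\]
This is inverse to the projection because $C\to C\otimes_AE^\bullet\leftarrow E^\bullet$ are maps under
$A$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:hrw}(c), it suffices to treat chromatically ($p$-)quasisyntomic rings $R$ and the
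filtrations of Definition~\ref{def:motivic}. Let $A=\THH(R)$, and choose a cover $A\to E$ using
Theorem~\ref{thm:hrw}(b).

Equivalences in $\CAlg(\CycSyn)$ are detected on filtered spectra. So
$\nu\colon\Escr\to\CAlg(\CycSyn)$ satisfies the hypothesis of Lemma~\ref{lem:kan}, by
Proposition~\ref{prop:descent} and Theorem~\ref{thm:hrw}(a). We may therefore define
\[M=\lim_{C\in\Escr_{A/}}\nu C\we\Tot\nu E^\bullet\quad\text{in }\CAlg(\CycSyn).\]
The first expression is a right Kan extension, so $M$ is functorial in $R$. In the same way,
Lemmas~\ref{lem:classical} and~\ref{lem:kan} give $cA\we\lim_CcC$, and hence a natural map $M\to cA$ in
$\CAlg(\CycSyn)$. Its cofiber is $\leq -2$ and so has zero colimit. Thus, $|M|\we A$ compatibly with the
circle actions and the Frobenii.

Let $\Phi$ be one of the following functors from $\CAlg(\CycSyn)$ to filtered $\bE_\infty$-rings: the
forgetful functor, $(-)^{\Tev}$, $(-)^{\ta\Tev}$, or, in the $p$-complete setting, $\TC$. Each preserves
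the totalizations of Proposition~\ref{prop:descent}. For the first three this follows from that
proposition, and $\TC$ preserves all limits. So Lemma~\ref{lem:kan} applies to $\Phi\circ\nu$, and the
natural maps
\begin{equation}\label{eq:compare}
\Phi(M)\longrightarrow\lim_{C\in\Escr_{A/}}\Phi(\nu C)\longrightarrow\Tot\Phi(\nu E^\bullet)
\end{equation}
are equivalences.

For $C\in\Escr$, Proposition~\ref{prop:even} and Corollary~\ref{cor:whitehead} show that $\nu C\to cC$
exhibits
\[\nu C,\qquad(\nu C)^{\Tev},\qquad(\nu C)^{\ta\Tev},\qquad\big((\nu C)^{\ta\Cpev}\big)^{\Tev}\]
as the Whitehead covers of $C$, $C^{\h S^1}$, $C^{\ta S^1}$, and $(C^{\ta C_p})^{\h S^1}$. For the first
three choices of $\Phi$, the motivic filtration on $\THH(R)$, $\TC^-(R)$, or $\TP(R)$ therefore maps
naturally to the middle term of~\eqref{eq:compare}, by restricting its defining limit to $\Escr_{A/}$.
The composite to the last term is an equivalence by Theorem~\ref{thm:hrw}(a), so this map is an
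equivalence. For $\THH$, it respects the $S^1$-action and the $\Sev$-algebra structure by
Remark~\ref{rem:compatible}.

For $\Phi=\TC$, recall that $\nu C\to cC$ is a map in $\CAlg(\CycSyn)$. It induces a map from the pair
$(\mathrm{can},\varphi)$ for $\nu C$ to the constant filtration on the classical pair for $C$, and we
have just seen that this is a Whitehead cover on both terms. So the pair for $\nu C$ is naturally
equivalent to~\eqref{eq:tc}, and the middle term of~\eqref{eq:compare} is by definition the motivic
filtration on $\TC(R;\bZ_p)$.

Finally, in the $p$-complete setting, the spectra $C$, $C^{\ta C_p}$, and $C^{\ta S^1}$ are
$p$-complete for $C\in\Escr$, since the orbits and fixed points are. Hence, $M$, $M^{\ta\Cpev}$, and
$M^{\ta\Tev}$ are totalizations of $p$-complete objects, and no further completion is needed.
\end{proof}

\end{document}
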